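# A sharp criterion for the local well-posedness of multiphase models in any space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mixtures of $N$ incompressible inviscid phases which move with different velocities, share a hydrostatic pressure, and carry excess pressures depending on the volume fractions. For all $N\ge2$, $d\ge2$ and $s>d/2+1$, we find exactly where in $H^s(\mathbb R^d)$ the Cauchy problem is locally well posed. If the datum satisfies an explicit pointwise inequality, there is a unique classical solution, which depends continuously on it. If the inequality fails at a single point, there are arbitrarily close data with no $H^s$ solution on any time interval. For the two-phase biofilm model the inequality reads $B|v_S-v_L|^2<\gamma$. In particular, this settles the three dimensional case left open by Bianchini and Natalini.

## 1. Introduction

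In the biofilm model of [8], once the solid species are grouped together, a solid phase with volume fraction $B$ and velocity $v_S$ moves through a liquid with volume fraction $1-B$ and velocity $v_L$:

$$
\begin{cases}
\partial_tB+\nabla\cdot(Bv_S)=\Gamma_B:=B\,(k_B(1-B)-k_D),\\[2pt]
\partial_tv_S+v_S\cdot\nabla v_S+\dfrac{\gamma\nabla B}{B}+\nabla P=\dfrac{(M+\Gamma_B)(v_L-v_S)}{B},\\[6pt]
\partial_tv_L+v_L\cdot\nabla v_L+\nabla P=\dfrac{M(v_S-v_L)}{1-B},\\[6pt]
\nabla\cdot(Bv_S+(1-B)v_L)=0.
\end{cases}\tag{1.1}
$$

Here $x\in\mathbb R^d$, $\gamma,M>0$ and $0<k_D<k_B$. We treat (1.1) as one member of the following class of systems from mixture theory:

$$
\begin{cases}
\partial_t\phi_n+\nabla\cdot(\phi_nv_n)=g_n, & 1\le n\le N,\\
\rho_n(\partial_tv_n+v_n\cdot\nabla v_n)+\nabla\big(\partial_{\phi_n}W(\phi)\big)+\nabla P=f_n, & 1\le n\le N,\\
\partial_tc_k+v_{n(k)}\cdot\nabla c_k=h_k, & 1\le k\le K,\\
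\phi_1+\dots+\phi_N=1,
\end{cases}\tag{1.2}
$$

where

- $\phi_n>0$, $v_n$ and the constant $\rho_n>0$ are the volume fraction, velocity and density of the $n$-th phase;
- $W$ is the excess free energy, so that partial pressures $p_n(\phi_n)$ correspond to $W=\sum W_n(\phi_n)$ with $\phi_nW_n''=p_n'$;
- $c_k$ is a concentration carried by the phase $n(k)$, and $K=0$ is allowed;
- $g_n,f_n,h_k$ are functions of $(\phi,v,c)$, with $\sum g_n=0$.

Bianchini and Natalini proved global existence near equilibrium for (1.1) when $d=1$ [4], and local existence when $d=2$ [5]. The proof in [5] applies the Leray projector and diagonalizes the resulting symbol. It uses three conditions on the state, [5, Proposition 2.1], which hold near the equilibrium. For $d=3$ the eigenvectors used there become linearly dependent in some directions, and the problem is left open.

The closest other results we know concern two layers of shallow water under a rigid lid, a model of the form (1.2) with $N=2$ and $W$ quadratic. Its well-posedness in the plane was proved by Guyenne, Lannes and Saut [11], and by Bresch and Renardy [7], who reached the natural hyperbolicity threshold. For many layers with a free surface, sufficient conditions are given in [9, 14]. We know of no earlier result for (1.1) with $d\ge3$, and of no necessary and sufficient condition for (1.2) with general $N$.

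Let $\mathbb E=\{\eta\in\mathbb R^N:\sum\eta_n=0\}$. Our condition on a state $(\phi,v)$ is that for every unit vector $\xi$ there is $\mu\in\mathbb R$ such that

$$
\sum_{n=1}^N\frac{\rho_n}{\phi_n}\,(v_n\cdot\xi-\mu)^2\,\eta_n^2<W''(\phi)\eta\cdot\eta\qquad\text{for all }\eta\in\mathbb E\setminus\{0\}.\tag{H}
$$

We prove that the data satisfying (H) at every point form exactly the interior of the set of data for which (1.2) has a local solution, and that the problem is well posed on this set. There is no smallness assumption and no restriction on the vorticities.

For sufficiency we keep the strategy of [5], which is to project first and symmetrize afterwards, but we do not diagonalize. The projected symbol splits into scalar transport blocks and the companion matrix of a quadratic pencil. Condition (H) makes this pencil overdamped in the sense of Duffin [10], and $\mu$ then gives an explicit symmetrizer, which is smooth across eigenvalue crossings. An intermediate speed is used in a similar way for two layers in [1].

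For necessity, the difficulty is that the failure of (H) at a state does not by itself exhibit a non-real characteristic speed when $N\ge3$. However, a datum which violates (H) and tends to equilibrium at infinity must cross the boundary of the region (H). We show by an algebraic argument that non-real speeds occur arbitrarily near such a crossing. Nonexistence then follows from microlocal smoothing. This last mechanism is due to Métivier [12] for differential systems (see also [15]), and we adapt it to the nonlocal system.

### 1.1. Plan of the paper

Section 2 sets up the problem and contains the analysis of the symbol. The main theorem is stated and proved in Section 3. Section 4 applies it to the biofilm models. Section 5 discusses the three dimensional case and what remains open.

## 2. General setting

### 2.1. Basic formulation

**Assumption.** We take $d\ge2$ and $N\ge2$. The functions $W,g_n,f_n,h_k$ are smooth where all the $\phi_n$ are positive. There is an equilibrium $(\bar\phi,0,\bar c)$ at which $g,f,h$ vanish and $W''(\bar\phi)$ is positive definite on $\mathbb E$.

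Set

$$
w=\sum_n\phi_nv_n,\qquad z_n=\rho_nv_n-\rho_Nv_N\quad(n<N),\qquad \sigma=\sum_n\frac{\phi_n}{\rho_n}.
$$

Since $w=\sigma\rho_Nv_N+\sum_{n<N}\phi_nz_n/\rho_n$, the vector

$$
V=\big((\phi_n-\bar\phi_n)_{n<N},\ w,\ (z_n)_{n<N},\ c-\bar c\big)
$$

is a smooth system of coordinates on the states. It ranges over the open set $\Omega$ where all the $\phi_n$ are positive. We eliminate $\phi_N$ and replace its equation by the sum of the mass equations. The pressure cancels from the equations for $z_n$, and (1.2) becomes

$$
\partial_tV+\sum_{j=1}^dA_j(V)\partial_jV+(0,\sigma\nabla P,0,0)=G(V),\qquad \nabla\cdot w=0,\tag{2.1}
$$

with $A_j,G$ smooth on $\Omega$ and $G(0)=0$.

Let $\mathcal O\subset\Omega$ be the set where (H) holds. It is open and contains $0$. We write $\|\cdot\|_r$ for the norm of $H^r(\mathbb R^d)$ and $\|\cdot\|_\infty$ for that of $L^\infty$. For $s>d/2+1$, put

$$
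X^s=\{V\in H^s:\nabla\cdot w=0\},\quad \mathcal D^s=\{V\in X^s:V(\mathbb R^d)\subset\Omega\},\quad \mathcal H^s=\{V\in X^s:V(\mathbb R^d)\subset\mathcal O\}.
$$

Elements of $X^s$ are continuous and tend to $0$ at infinity, so $\mathcal D^s$ and $\mathcal H^s$ are open in $X^s$.

**Definition 2.1.** An *$H^s$ solution* on $[0,T]$ is a function $V\in L^\infty(0,T;X^s)\cap W^{1,\infty}(0,T;H^{s-1})$, with values in a compact subset of $\Omega$, which satisfies (2.1) for some $\nabla P\in L^\infty(0,T;L^2)$.

### 2.2. The projected symbol

Let $\mathbb P$ be the Leray projector. Let $\mathbf P$ act as $\mathbb P$ on $w$ and as the identity on the other components. Define

$$
\mathcal A(V,\xi)=\mathbf P(\xi)\Big(\sum_j\xi_jA_j(V)\Big)\mathbf P(\xi).
$$

Fix $V$ and a unit vector $\xi$, and put $a_n=v_n\cdot\xi$, $m_n=\rho_n/\phi_n$ and $\mathbf 1=(1,\dots,1)$. For $y\in\mathbb R^N$, let $\mathsf Q(y)$, $\mathsf M$, $\mathsf C$ be the symmetric operators on $\mathbb E$ with quadratic forms

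$$
\sum_nm_ny_n^2\eta_n^2-W''(\phi)\eta\cdot\eta,\qquad \sum_nm_n\eta_n^2,\qquad \sum_nm_na_n\eta_n^2,
$$

respectively. Then $\mathsf Q(a-\lambda\mathbf 1)=\lambda^2\mathsf M-2\lambda\mathsf C+\mathsf Q(a)$, and (H) asks that this be negative definite for some real $\lambda$.

**Proposition 2.1.** *The non-real eigenvalues of $\mathcal A(V,\xi)$ are the non-real roots of $\lambda\mapsto\det\mathsf Q(a-\lambda\mathbf 1)$, with the same multiplicities. Moreover, there is a smooth symmetric positive definite matrix $S(V,\xi)$ on $\mathcal O\times\mathbb S^{d-1}$ such that $S\mathcal A$ is symmetric.*

*Proof.* The differential of the change of variables identifies a vector $\dot V$ with $(\eta,\dot v_1,\dots,\dot v_N,\dot c)$, where $\eta\in\mathbb E$. Put

$$
\chi_n=a_n\eta_n+\phi_n\,\dot v_n\cdot\xi,\qquad \dot v_n^\perp=\dot v_n-(\dot v_n\cdot\xi)\xi .
$$

Since $\sum\chi_n=\dot w\cdot\xi$, the range of $\mathbf P(\xi)$ has coordinates

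$$
(\eta,\chi,\dot v^\perp,\dot c)\in\mathbb E\times\mathbb E\times(\xi^\perp)^N\times\mathbb R^K .
$$

Take $\dot V$ in this range and denote the components of $\mathcal A\dot V$ by primes. The final projection changes the $w$ component by a multiple of $\xi$ and fixes the others. It therefore adds $\pi\xi/\rho_n$ to the $n$-th velocity, for some scalar $\pi$. From (1.2),

$$
\eta'=\chi,\qquad \dot v_n'=a_n\dot v_n+\rho_n^{-1}\big((W''\eta)_n+\pi\big)\xi,\qquad \dot c_k'=a_{n(k)}\dot c_k .
$$

Hence $m_n\chi_n'=2m_na_n\chi_n-m_na_n^2\eta_n+(W''\eta)_n+\pi$. Testing against $\mathbb E$ removes $\pi$ and gives the block form

$$
\eta'=\chi,\qquad \mathsf M\chi'=2\mathsf C\chi-\mathsf Q(a)\eta,\qquad (\dot v_n^\perp)'=a_n\dot v_n^\perp,\qquad \dot c_k'=a_{n(k)}\dot c_k .\tag{2.2}
$$

The $(\eta,\chi)$ block has characteristic polynomial $\det\mathsf Q(a-\lambda\mathbf 1)/\det\mathsf M$, and $\mathcal A$ vanishes on $\ker\mathbf P(\xi)$. This proves the first assertion.

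On $\mathcal O\times\mathbb S^{d-1}$, the numbers $\mu$ allowed in (H) form an interval, and each of them remains allowed at nearby points. A partition of unity gives a smooth $\mu(V,\xi)$ with $\mathsf Q_\mu:=\mathsf Q(a-\mu\mathbf 1)<0$. In the variables $\eta$ and $\psi=\chi-\mu\eta$, the $(\eta,\chi)$ block of $\mathcal A-\mu$ is

$$
(\eta,\psi)\longmapsto\big(\psi,\ \mathsf M^{-1}[\,2(\mathsf C-\mu\mathsf M)\psi-\mathsf Q_\mu\eta\,]\big).
$$

Use the scalar product $\mathsf M\psi_1\cdot\psi_2-\mathsf Q_\mu\eta_1\cdot\eta_2$. The product of the image of $(\eta_1,\psi_1)$ with $(\eta_2,\psi_2)$ is

$$
2(\mathsf C-\mu\mathsf M)\psi_1\cdot\psi_2-\mathsf Q_\mu\eta_1\cdot\psi_2-\mathsf Q_\mu\psi_1\cdot\eta_2,
$$

which is symmetric in the two arguments. So we may take for $S$ the matrix of the positive form

$$
\mathsf M\psi\cdot\psi-\mathsf Q_\mu\eta\cdot\eta+\sum_n|\dot v_n^\perp|^2+|\dot c|^2+|(I-\mathbf P(\xi))\dot V|^2,\tag{2.3}
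$$

where the first four terms are evaluated on $\mathbf P(\xi)\dot V$. Every term is smooth in $(V,\xi)$. ∎

### 2.3. The boundary of the hyperbolic region

In the next two lemmas $\phi$ is fixed.

**Lemma 2.1.** *The real algebraic set $Z=\{y\in\mathbb R^N:\dim\ker\mathsf Q(y)\ge2\}$ is empty or has dimension at most $N-3$.*

*Proof.* Write $\det\mathsf Q(y)=\Phi(t)$, where $t_n=m_ny_n^2$. Each $t_n$ multiplies an operator of rank one, so the polynomial $\Phi$ is affine in each variable. By the Cauchy–Binet formula, its homogeneous part of highest degree is

$$
\frac1N\sum_{n=1}^N\prod_{k\ne n}t_k .
$$

This has degree one in $t_N$, with coprime coefficients, so it is irreducible over $\mathbb C$. Hence $\Phi$ is irreducible.

At points of $Z$ the adjugate of $\mathsf Q$ vanishes, so $\Phi=0$ and $\nabla\Phi=0$. The map $y\mapsto t$ is finite-to-one. It therefore suffices to show that $\{\Phi=0,\ \nabla\Phi=0\}\subset\mathbb C^N$ has no irreducible component $Y$ of dimension at least $N-2$. (Much more is known about such polynomials, see [3].)

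Suppose that $Y$ exists. Since $Y\ne\mathbb C^N$, there is an $n$ such that $Y$ is not invariant under translations of $t_n$. Its projection along the $t_n$ axis then has the same dimension as $Y$. Write $\Phi=t_n\Phi_1+\Phi_0$, with $\Phi_0,\Phi_1$ independent of $t_n$ and $\Phi_1\not\equiv0$. Both $\Phi_1=\partial_{t_n}\Phi$ and $\Phi_0$ vanish on the projection, which has codimension at most one in $\mathbb C^{N-1}$. So they have a nonconstant common factor, contradicting the irreducibility of $\Phi$. ∎

Define

$$
\kappa(a)=\min_{\mu\in\mathbb R}\ \max\operatorname{spec}\mathsf Q(a-\mu\mathbf 1).
$$

The minimum is attained in $[\min a_n,\max a_n]$. The function $\kappa$ is convex in $a$ and continuous in $(\phi,a)$. Condition (H) says that $\kappa<0$ for every $\xi$.

**Lemma 2.2.** *Suppose that $W''(\phi)>0$ on $\mathbb E$ and $\kappa(a)=0$. Then there are $a'$ arbitrarily close to $a$ such that $\det\mathsf Q(a'-\lambda\mathbf 1)$ has a simple non-real root.*

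*Proof.* Since $\kappa(0)<0$, the set $\{\kappa=0\}$ is the boundary of the open convex set $\{\kappa<0\}$. It is thus a Lipschitz hypersurface in $\mathbb R^N$. By Lemma 2.1, $Z+\mathbb R\mathbf 1$ has dimension at most $N-2$. After moving $a$ slightly along the hypersurface, we may assume that $a\notin Z+\mathbb R\mathbf 1$. After subtracting a multiple of $\mathbf 1$, which only shifts the roots by a real number, we may assume that the minimum defining $\kappa(a)$ is attained at $\mu=0$.

The largest eigenvalue of $\mathsf Q(a)$ is now $0$, and it is simple. Let $\eta$ be a unit eigenvector. The eigenvalue extends to a holomorphic function $e(y)$ near $a$, and $\det\mathsf Q(y)$ is $e(y)$ times a nonvanishing factor.

For real $\lambda$ near $0$, the function $e(a-\lambda\mathbf 1)$ has a minimum at $\lambda=0$. It is at least $\mathsf Q(a-\lambda\mathbf 1)\eta\cdot\eta$, with equality at $0$. So its second derivative at $0$ is at least $2\mathsf M\eta\cdot\eta>0$, and it has a zero of order exactly two there.

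Take $a'=(1+\delta)a$ with $\delta>0$ small. By Rouché's theorem, $e(a'-\lambda\mathbf 1)$ has two zeros in a small disc about $0$. By convexity $\kappa(a')>0$, so neither zero is real. They are therefore complex conjugate, distinct and simple. ∎

Let $\mathcal U\subset\Omega\times\mathbb S^{d-1}$ be the open set where $\mathcal A$ has a simple non-real eigenvalue. Let $\mathcal N^s$ be the set of $V_0\in\mathcal D^s$ such that $(V_0(x),\xi)\in\mathcal U$ for some $(x,\xi)$. It is open, and it is disjoint from $\mathcal H^s$ by Proposition 2.1.

**Proposition 2.2.** *Every $V_0\in\mathcal D^s\setminus\mathcal H^s$ lies in the closure of $\mathcal N^s$.*

*Proof.* Given a point $x_1$ and small vectors $b_n\in\mathbb R^d$, choose $\beta\in C_c^\infty$ with $\beta(x_1)=1$, and add to each $v_n$ the field

$$
\beta(x)\Big(b_n-\sum_k\phi_k(x)b_k\Big).\tag{2.4}
$$

This perturbation is small in $H^s$ and changes neither $\phi$ nor $w$. For a given $\xi$, it produces any prescribed small change of $a$ at $x_1$, modulo $\mathbb R\mathbf 1$.

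Regard $\kappa$ as a continuous function of $(x,\xi)$ through $V_0$. It is negative for large $|x|$. Let $\mathcal W$ be the connected component of $\{x:W''(\phi(x))>0\text{ on }\mathbb E\}$ which contains the exterior of a large ball. We claim that, after an arbitrarily small perturbation, $\kappa\ge0$ somewhere on $\mathcal W\times\mathbb S^{d-1}$.

If $\mathcal W=\mathbb R^d$, this holds because $V_0\notin\mathcal H^s$. Otherwise take $x_1\in\partial\mathcal W$. Then $W''(\phi(x_1))\eta\cdot\eta=0$ for some $\eta\in\mathbb E\setminus\{0\}$. Fix $\xi_1$, and use (2.4) to make the numbers $a_n$ at $(x_1,\xi_1)$ pairwise distinct. Since $\eta$ has at least two nonzero entries, $\kappa(x_1,\xi_1)>0$. The claim follows by continuity.

The set $\mathcal W\times\mathbb S^{d-1}$ is connected, so $\kappa$ vanishes at one of its points. Apply Lemma 2.2 there, realize $a'$ by a perturbation (2.4), and use Proposition 2.1. ∎

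## 3. Main result

**Theorem 3.1.** *Let $d\ge2$, $N\ge2$ and $s>d/2+1$.*

*(i) Every element of $\mathcal H^s$ has a neighborhood and a time $T>0$ such that each datum $V_0$ in the neighborhood gives a solution of (2.1) with*

$$
V\in C([0,T];\mathcal H^s)\cap C^1([0,T];H^{s-1}),\qquad \nabla P\in C([0,T];H^{s-1}).
$$

*The solution depends continuously on $V_0$ in these spaces. It is unique among $H^{s'}$ solutions, for any $s'>d/2+1$. It can be continued as long as its values stay in a compact subset of $\mathcal O$ and $\|V\|_{s'}$ stays bounded for some $s'>d/2+1$.*

*(ii) Consider the data in $\mathcal D^s\setminus\mathcal H^s$ which have an $H^{s'}$ solution on $[0,T]$ for some $T>0$ and some $s'>\max\{d/2+1,\ s-1\}$. They form a meagre subset of $X^s$. The data with no such solution are dense in $\mathcal D^s\setminus\mathcal H^s$.*

*In particular, $\mathcal H^s$ is the interior of the set of data in $\mathcal D^s$ which have a local $H^s$ solution.*

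We use the following standard properties of paradifferential operators [13, Chapters 5 and 6]. Symbols are smooth in $\xi$, and $T_b$ includes a low frequency cutoff, so homogeneous symbols are allowed. An operator has order $m$ if it is bounded from $H^{r+m}$ to $H^r$ for all $r$.

- **(P1)** If $b(x,\xi)$ has order $m$ and is bounded in $x$, then $T_b$ has order $m$, with norm controlled by the $L^\infty_x$ seminorms of $b$. If $u$ has spectrum in $\{|\xi|\ge k\}$, then $T_bu$ has spectrum in $\{|\xi|\ge k/2\}$. If $b$ is locally bounded and independent of $x$, then $T_b-b(D)$ has order $-\infty$.
- **(P2)** If $b,b'$ have orders $m,m'$ and are Lipschitz in $x$, then $T_bT_{b'}-T_{bb'}$ has order $m+m'-1$ and $T_b^*-T_{b^*}$ has order $m-1$. The norms are controlled by the $W^{1,\infty}_x$ seminorms.
- **(P3)** For a function $b(x)$, a constant $\bar b$ and $r>0$,
$$
\|(b-T_b)\partial_ju\|_0\lesssim\|b\|_{W^{1,\infty}}\|u\|_0,\qquad \|(b-T_b)u\|_r\lesssim\|b-\bar b\|_r\|u\|_\infty+|\bar b|\,\|u\|_0 .
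$$

We also use the Moser estimates, and the fact that for $r>d/2$ multiplication by an element of $H^r$ is bounded on $H^\tau$ when $|\tau|\le r$. Finally, $\Delta_k$ denotes the Littlewood–Paley blocks, and $J_\varepsilon=\theta(\varepsilon D)$, where $\theta\in C_c^\infty$ is radial, $0\le\theta\le1$, and $\theta=1$ on the unit ball.

### 3.1. Elimination of the pressure

In this subsection $V,V'\in X^s$ take values in a compact set $\mathcal K\subset\Omega$ and have $H^s$ norm at most $R$. Constants may depend on $\mathcal K$ and $R$. Condition (H) is not assumed.

For $f\in L^2$, the Lax–Milgram theorem gives a unique gradient field $\Pi f\in L^2$ with $\nabla\cdot(\sigma\Pi f-f)=0$, where $\sigma=\sigma(V)$.

**Lemma 3.1.** *We have $\|\Pi f\|_\tau\le C\|f\|_\tau$ for $|\tau|\le s$. For every gradient field $p\in L^2$ and every $r\ge s$,*

$$
\|\mathbb P(\sigma p)\|_0\le C\|p\|_{-1},\qquad \|\mathbb P(\sigma p)\|_r\le C\big(\|p\|_{r-1}+\|V\|_r\|p\|_\infty\big).\tag{3.1}
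$$

*Proof.* The case $\tau=0$ is the Lax–Milgram bound. The field $p=\Pi f$ is curl free, and $\nabla\cdot p=\sigma^{-1}(\nabla\cdot f-\nabla\sigma\cdot p)$. Since $\nabla\sigma\in H^{s-1}$, for $0<\tau\le s$ we get

$$
\|p\|_\tau\le C\big(\|f\|_\tau+\|p\|_0+\|p\|_{\tau-1}\big).
$$

Finitely many iterations give the bound for such $\tau$. The identity $(\Pi f,f')_{L^2}=(\Pi f,\sigma\Pi f')_{L^2}$ shows that $\Pi$ is symmetric, so negative $\tau$ follow by duality.

For (3.1), use

$$
\|\mathbb Pu\|_\tau\lesssim\|u\|_{-1}+\|\operatorname{curl}u\|_{\tau-1},\qquad \operatorname{curl}(\sigma p)=\nabla\sigma\wedge p .
$$

When $\tau=0$, note that $\sigma$ and $\nabla\sigma$ are multipliers of $H^{-1}$, because $s-1>d/2\ge1$. When $\tau=r$, apply the Moser estimates. ∎

Put $F(V)=G(V)-\sum_jA_j(V)\partial_jV$. Let $F_w$ be its $w$ component, and let $p(V)=\Pi F_w(V)$. Taking the divergence of the equation for $w$ shows that any solution has $\nabla P=p(V)$. So (2.1) is equivalent to $\partial_tV=\mathcal F(V)$ in $X^s$, where

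$$
\mathcal F(V):=F(V)-(0,\sigma p(V),0,0)=\mathbf PF(V)-\big(0,\mathbb P(\sigma p(V)),0,0\big).
$$

**Lemma 3.2.** *The maps $p$ and $\mathcal F$ are locally Lipschitz from $\mathcal D^s$ to $H^{s-1}$, and*

$$
\|\mathcal F(V)+T_{i\mathcal A(V)}V\|_r\le C\|V\|_r\qquad(s\le r\le s+1),\tag{3.2}
$$

$$
\|\mathcal F(V)-\mathcal F(V')+T_{i\mathcal A(V)}(V-V')\|_0\le C\|V-V'\|_0 .\tag{3.3}
$$

*Proof.* Denote quantities evaluated at $V'$ by primes. Then

$$
p-p'=\Pi\big(F_w-F_w'-(\sigma-\sigma')p'\big),\tag{3.4}
$$

and Lemma 3.1 with $\tau=s-1$ gives the Lipschitz property.

By (P1) and (P2), the operator $\mathbf P\sum_jT_{A_j(V)}\partial_j\mathbf P-T_{i\mathcal A(V)}$ has order $0$. Since $\mathbf PV=V$, property (P3) gives (3.2) with $\mathbf PF$ in place of $\mathcal F$. For the remaining term, Lemma 3.1 gives $\|p\|_{r-1}\le C\|V\|_r$ and $\|p\|_\infty\le C$, and we apply (3.1).

For (3.3), write

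$$
F-F'=-\sum_jA_j\partial_j(V-V')-\sum_j(A_j-A_j')\partial_jV'+G-G'.
$$

The terms after the first sum are $O(\|V-V'\|_0)$ in $L^2$. As before, (P1)–(P3) give (3.3) with $\mathbf PF$ in place of $\mathcal F$. The same identity gives $\|F-F'\|_{-1}\le C\|V-V'\|_0$. Hence $\|p-p'\|_{-1}\le C\|V-V'\|_0$, by (3.4) and Lemma 3.1. Finally,

$$
\mathbb P(\sigma p-\sigma'p')=\mathbb P\big(\sigma(p-p')\big)+\mathbb P\big((\sigma-\sigma')p'\big).
$$

Both terms are $O(\|V-V'\|_0)$ in $L^2$, by (3.1) and the bound on $\|p'\|_\infty$. ∎

### 3.2. Existence

The next lemma is the usual energy estimate for a symbolic symmetrizer, as in [13, Chapter 7] and [5]. We prove it because the dependence of its constants matters.

**Lemma 3.3.** *Let $V$ be Lipschitz on $[0,T]\times\mathbb R^d$, with values in a compact set $\mathcal K\subset\mathcal O$. Let $J$ be the identity or $J_\varepsilon$ with $\varepsilon\le1$. If $U\in L^\infty(H^{r+1})\cap W^{1,\infty}(H^r)$ satisfies $\partial_tU+JT_{i\mathcal A(V)}U=f$, then*

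$$
\|U(t)\|_r\le C_0e^{Ct}\Big(\|U(0)\|_r+\int_0^t\|f\|_r\,dt'\Big).
$$

*The constant $C_0\ge1$ depends only on $\mathcal K$. The constant $C$ depends also on $r$ and the Lipschitz norm of $V$, but not on $\varepsilon$.*

*Proof.* The symbols $j(\xi)$ of the operators $J$ are real, scalar, and form a bounded family of order $0$. Commuting with $(1-\Delta)^{r/2}$ by (P2), we may assume $r=0$.

Extend $\Sigma=S(V,\xi)^{1/2}$ to be homogeneous of degree $0$ in $\xi$. Put $U^\flat=J_{1/k}U$, $U^\sharp=U-U^\flat$ and $Y=T_\Sigma U^\sharp$. By (P1), the $L^2$ norms of $T_\Sigma$ and $T_{\Sigma^{-1}}$ depend only on $\mathcal K$. By (P2),

$$
\|T_{\Sigma^{-1}}Y-U^\sharp\|_0\le C\|U^\sharp\|_{-1}\le Ck^{-1}\|U^\sharp\|_0 .
$$

Fix $k\ge2C$. Then $\mathcal E=\|Y\|_0^2+\|U^\flat\|_0^2$ is equivalent to $\|U\|_0^2$, with constants depending only on $\mathcal K$.

The symbol $\mathcal B=j\,\Sigma\mathcal A\Sigma^{-1}$ is real symmetric, by Proposition 2.1. Using (P2), and (P1) for $T_{\partial_t\Sigma}$, we find

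$$
\|\partial_tY+T_{i\mathcal B}Y\|_0+\|\partial_tU^\flat\|_0\le C\|U\|_0+C_0\|f\|_0,\qquad |\operatorname{Re}(T_{i\mathcal B}Y,Y)_{L^2}|\le C\|Y\|_0^2 .
$$

After enlarging the constants, $\mathcal E'\le C\mathcal E+C_0\|f\|_0\,\mathcal E^{1/2}$. Gronwall's lemma concludes the proof. ∎

Let $V_0\in X^s$ take values in a compact set $\mathcal K_0\subset\mathcal O$, with $\|V_0\|_s\le R_0$. Consider the approximation

$$
\partial_tV^\varepsilon=J_\varepsilon\mathcal F(V^\varepsilon),\qquad V^\varepsilon(0)=J_\varepsilon V_0 .\tag{3.5}
$$

For small $\varepsilon$ this is a locally Lipschitz ordinary differential equation in $\mathcal D^s$, by Lemma 3.2. Its solution has compact spectrum.

Let $\mathcal K\subset\mathcal O$ be a compact neighborhood of $\mathcal K_0$, and put $R=4C_0(\mathcal K)R_0$. As long as $V^\varepsilon$ takes values in $\mathcal K$ and $\|V^\varepsilon\|_s\le R$, we have $\|\partial_tV^\varepsilon\|_\infty\le C$. Then (3.2), Lemma 3.3 and Gronwall's lemma give

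$$
\|V^\varepsilon(t)\|_r\le C_0e^{Ct}\|V_0\|_r\qquad(s\le r\le s+1).\tag{3.6}
$$

Also $\|V^\varepsilon(t)-V_0\|_\infty\le C(\varepsilon+t)$. By continuity, both constraints persist up to a time $T=T(\mathcal K_0,R_0)>0$, for all small $\varepsilon$.

For $\varepsilon'<\varepsilon$, the difference $U=V^\varepsilon-V^{\varepsilon'}$ satisfies

$$
\partial_tU=J_\varepsilon\big(\mathcal F(V^\varepsilon)-\mathcal F(V^{\varepsilon'})\big)+(J_\varepsilon-J_{\varepsilon'})\mathcal F(V^{\varepsilon'}).
$$

The last term and $U(0)$ are $O(\varepsilon^{s-1})$ in $L^2$. By (3.3) and Lemma 3.3, $\|U(t)\|_0\le C\varepsilon^{s-1}$ on $[0,T]$. Interpolating, $V^\varepsilon$ converges in $C([0,T];H^{s'})$ for every $s'<s$. By Lemma 3.2, used at such an index $s'>d/2+1$, the limit $V$ is an $H^s$ solution. It takes values in $\mathcal K$ and satisfies (3.6).

### 3.3. Uniqueness and continuous dependence

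Let $V'$ be any $H^{s'}$ solution on $[0,T]$, with $s'>d/2+1$. Apply (3.3) at the index $\min\{s,s'\}$, and Lemma 3.3 with $J=I$. This gives

$$
\sup_{[0,T]}\|V-V'\|_0\le C\|V(0)-V'(0)\|_0,\tag{3.7}
$$

and hence uniqueness. Only $V$ needs to satisfy (H) here.

For continuity we use frequency envelopes, following [2]. Let $V_0$ vary in a small ball of $\mathcal H^s$. For large $k$, let $V^{(k)}$ be the solution with datum $J_{2^{-k}}V_0$. These data and $V_0$ share the same $\mathcal K_0$, $R_0$ and $T$. Put

$$
\omega_k=\sum_l2^{-|k-l|/2}\,2^{ls}\|\Delta_lV_0\|_0,\qquad U_k=V^{(k+1)}-V^{(k)}.
$$

By (3.7) and (3.6), uniformly in time,

$$
\|U_k\|_0\le C2^{-ks}\omega_k,\qquad \|U_k\|_{s+1}\le C2^k\omega_k .
$$

Thus $2^{ls}\|\Delta_lU_k\|_0\le C2^{-|k-l|}\omega_k$. Since $V^{(k)}\to V$ in $L^2$ by (3.7), Young's inequality gives

$$
\sup_{[0,T]}\|V-V^{(k)}\|_s^2\le C\sum_{l\ge k}\omega_l^2 .
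$$

The map $V_0\mapsto(\omega_l)$ is continuous from $H^s$ to $\ell^2$. So the right side tends to $0$ uniformly for $V_0$ in compact sets.

For fixed $k$, interpolation between $L^2$ and $H^{s+1}$ shows that $V^{(k)}$ belongs to $C([0,T];X^s)$ and depends continuously on $V_0$ in this space. The same is therefore true of $V$. The statements on $\partial_tV$ and $\nabla P$ follow from Lemma 3.2.

Finally, suppose that on a bounded interval $[0,T_*)$ the solution stays in a compact subset of $\mathcal O$ and is bounded in $H^{s'}$, with $d/2+1<s'\le s$. At the index $s'$, the existence time is uniform with respect to the starting time. So (3.6) and uniqueness bound $V$ in $H^{\min\{s,s'+1\}}$ on $[0,T_*)$. After finitely many repetitions, $V$ is bounded in $H^s$, and it extends beyond $T_*$. This proves (i).

### 3.4. Nonexistence

Fix a point of $\mathcal U$. Since $\mathcal A$ is real, near this point it has a smooth simple eigenvalue $\lambda$ with $\operatorname{Im}\lambda>0$, and a smooth nonvanishing left eigenvector. Multiply this eigenvector by a cutoff function, and call the result $q$. Outside the support of $q$, interpolate between $\lambda$ and the constant $i$. Extending homogeneously in $\xi$, we obtain smooth symbols $q$ and $\lambda$ on $\Omega\times(\mathbb R^d\setminus\{0\})$, of degrees $0$ and $1$, such that

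$$
q\mathcal A=\lambda q,\qquad q\mathbf P=q,\qquad \operatorname{Im}\lambda\ge c|\xi|\quad(c>0).\tag{3.8}
$$

The row $q$ is nonzero at the chosen point. The second identity follows from the first, because $\mathcal A\mathbf P=\mathcal A$ and $\lambda\ne0$.

**Lemma 3.4.** *If $V$ is an $H^{s'}$ solution with datum $V_0$, where $s'>d/2+1$, then $T_{q(V_0)}V_0\in H^\tau$ for every $\tau<s'+1$.*

*Proof.* Put $y=T_{q(V)}V$. By (3.2) at the index $s'$, together with (3.8), (P1) and (P2), both $y$ and $\partial_ty+T_{i\lambda(V)}y$ belong to $L^\infty(0,T;H^{s'})$.

The scalar multipliers $2^{ks'}\Delta_k$ form a bounded family of order $s'$. By (P2), the functions $y_k=2^{ks'}\Delta_ky$ satisfy

$$
\|y_k\|_0+\|\partial_ty_k+T_{i\lambda}y_k\|_0\le C,
$$

uniformly in $k$ and $t$. Let $b=(\operatorname{Im}\lambda)^{1/2}$, an elliptic symbol of order $1/2$. By (P2),

$$
-\operatorname{Re}(T_{i\lambda}y_k,y_k)_{L^2}\ge\|T_by_k\|_0^2-C\|y_k\|_0^2,\qquad \|y_k\|_{1/2}\le C\|T_by_k\|_0+C\|y_k\|_{-1/2}.
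$$

Therefore, for some $c'>0$ and all large $k$,

$$
\frac{d}{dt}\|y_k\|_0^2\ge c'2^k\|y_k\|_0^2-C2^{-k}.
$$

Integration over $[0,T]$ gives $\|y_k(0)\|_0^2\le Ce^{-c'2^kT}+C4^{-k}$. Hence $\|\Delta_ky(0)\|_0\le C2^{-k(s'+1)}$. ∎

**Lemma 3.5.** *Let $\tau>s$. Let $\mathcal G$ be the open set of $V_0\in\mathcal D^s$ for which $q(V_0(x),\xi)$ is not identically zero. Then $\{V_0\in\mathcal G:T_{q(V_0)}V_0\in H^\tau\}$ is meagre.*

*Proof.* By (P1), the map $V_0\mapsto T_{q(V_0)}V_0$ is continuous into $H^s$. So the sets

$$
\mathcal G_n=\{V_0\in\mathcal G:\|T_{q(V_0)}V_0\|_\tau\le n\}
$$

are closed in $\mathcal G$. Suppose that one of them contains a ball. We may take its center $V_0$ in $H^\infty$.

Choose a point $x_1$, a unit vector $\xi_1$ and a real vector $\mathbf e$ with $q(V_0(x_1),\xi_1)\mathbf e\ne0$. Choose a real Schwartz function $\beta$ with compact spectrum and $\beta(x_1)\ne0$. Put

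$$
u_k=\mathbf P\big(\cos(k\,x\cdot\xi_1)\,\beta\,\mathbf e\big),\qquad V_k=V_0+\delta k^{-s}u_k .
$$

For a small fixed $\delta>0$ and all large $k$, the datum $V_k$ lies in the ball. Moreover $\|V_k-V_0\|_\infty\to0$. By (P1),

$$
\delta k^{-s}\|T_{q(V_k)}u_k\|_\tau\le n+\|T_{q(V_k)}V_0\|_\tau\le C .
$$

The spectrum of $T_{q(V_k)}u_k$ lies in $\{|\xi|\ge k/4\}$, so its $L^2$ norm is $O(k^{s-\tau})$. Also $T_{q(V_k)}-T_{q(V_0)}\to0$ in the operator norm of $L^2$. It follows that $T_{q(V_0)}u_k\to0$ in $L^2$.

On the other hand, the regularized symbol defining $T_{q(V_0)}$ equals $q(V_0(x),\xi)+O(|\xi|^{-1})$, uniformly in $x$. Since $\hat\beta$ has compact support and $q\mathbf P=q$,

$$
T_{q(V_0)}u_k=\frac12\sum_\pm e^{\pm ikx\cdot\xi_1}\,\beta(x)\,q(V_0(x),\pm\xi_1)\mathbf e+O(k^{-1})\quad\text{in }L^\infty .
$$

Thus $e^{-ikx\cdot\xi_1}T_{q(V_0)}u_k$ converges in distributions to $\frac12\beta\,q(V_0,\xi_1)\mathbf e$, which is not zero. This is a contradiction, so every $\mathcal G_n$ is nowhere dense. ∎

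*Proof of Theorem 3.1(ii).* Choose countably many symbols $q$ as in (3.8) whose nonvanishing sets cover $\mathcal U$. Suppose that $V_0\in\mathcal N^s$ has an $H^{s'}$ solution with $s'>\max\{d/2+1,s-1\}$. By Lemma 3.4, it belongs to the set of Lemma 3.5 for one of these $q$ and a rational $\tau\in(s,s'+1)$. So such data form a meagre set.

By Proposition 2.2, the rest of $\mathcal D^s\setminus\mathcal H^s$ lies in the boundary of the open set $\mathcal N^s$, which is nowhere dense. This proves the first assertion. By Baire's theorem, the data with no solution are dense in $\mathcal N^s$. By Proposition 2.2 again, they are dense in $\mathcal D^s\setminus\mathcal H^s$. ∎

## 4. The biofilm systems

For $N=2$ the space $\mathbb E$ is spanned by $\eta=(1,-1)$. Minimizing in $\mu$ and then maximizing in $\xi$, condition (H) becomes

$$
\frac{\rho_1\rho_2}{\rho_1\phi_2+\rho_2\phi_1}\,|v_1-v_2|^2<W''(\phi)\eta\cdot\eta .\tag{4.1}
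$$

System (1.1) is the case $\phi=(B,1-B)$, $\rho_1=\rho_2=1$, $W=\gamma\phi_1\log\phi_1$, with equilibrium $\bar B=1-k_D/k_B$. The right side of (4.1) is then $\gamma/B$.

**Corollary 4.1.** *Let $d\ge2$ and $s>d/2+1$. Consider data for (1.1) with $(B_0-\bar B,v_{S,0},v_{L,0})\in H^s(\mathbb R^d)$, $0<B_0<1$ and $\nabla\cdot(B_0v_{S,0}+(1-B_0)v_{L,0})=0$. If*

$$
\max_{x\in\mathbb R^d}B_0\,|v_{S,0}-v_{L,0}|^2<\gamma,\tag{4.2}
$$

*then the conclusions of Theorem 3.1(i) hold. If (4.2) fails, even with equality, there are data of the same kind, arbitrarily close in $H^s$, with no $H^s$ solution on any time interval.*

Inequality (4.2) is the condition $\Delta_2>0$ of [5]. The other two conditions used there, $\Delta_1\ne0$ and $\Delta_3\ne0$, are therefore unnecessary, even for $d=2$. The statement of [5, Theorem 3.1] does not repeat these three conditions. Corollary 4.1 shows that it would be false if read without any of them.

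The full model of [8], written out in [5, Section 4], has three solid species $B,D,E$ moving with velocity $v_S$. They satisfy continuity equations with sources $\Gamma_B,\Gamma_D,\Gamma_E$. The momentum equations and the constraint are those of (1.1), with $B$ replaced by $\nu=B+D+E$ and $\Gamma_B$ by $\Gamma_\nu=\Gamma_B+\Gamma_D+\Gamma_E$.

Take $\phi=(\nu,1-\nu)$ and $c=(B/\nu,D/\nu)$. Then

$$
(\partial_t+v_S\cdot\nabla)c_1=\frac{\Gamma_B-c_1\Gamma_\nu}{\nu},\qquad (\partial_t+v_S\cdot\nabla)c_2=\frac{\Gamma_D-c_2\Gamma_\nu}{\nu},
$$

so this model is of the form (1.2). For data which differ by an $H^s$ function from an equilibrium with $0<\bar\nu<1$, Corollary 4.1 holds with the criterion

$$
\max_{x}\,(B_0+D_0+E_0)\,|v_{S,0}-v_{L,0}|^2<\gamma .
$$

**Remark 4.1.** For any $N$ and partial pressures with $p_n'>0$, put $\varsigma_n=(p_n'(\phi_n)/\rho_n)^{1/2}$. A simple sufficient condition for (H) is that $|v_n-v_k|<\varsigma_n+\varsigma_k$ for all $n,k$. Indeed, the intervals $(a_n-\varsigma_n,a_n+\varsigma_n)$ then meet pairwise, so they have a common point $\mu$. For this $\mu$ we have $m_n(a_n-\mu)^2<W_n''$ for every $n$.

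## 5. The three dimensional case and open questions

The degeneracy found in [5, Section 5] comes from the choice of eigenvectors. In three dimensions the transport blocks of (2.2) act on the planes $\xi^\perp$, and these planes admit no continuous basis over $\mathbb S^2$. The form (2.3) involves only the orthogonal projection onto $\xi^\perp$, so this obstruction does not affect it.

Two restrictions in Theorem 3.1(i) are inherited from the incompressible Euler equations. Every Euler solution $u$ gives the solution $B=\bar B$, $v_S=v_L=u$ of (1.1), and it satisfies (4.2).

First, the Euler equations are ill posed in $H^{d/2+1}$ for $d=2,3$ [6]. So one cannot expect to lower the index $s$.

Second, the recent preprint [16], expounded in [17, Theorem 1], constructs a divergence free $u_0\in C_c^\infty(\mathbb R^3)$ whose smooth Euler solution $u$ has unbounded gradient on a finite time interval. Granting that result, the solutions $\epsilon\,u(\epsilon t,x)$ and our uniqueness statement show that (1.1) has arbitrarily small smooth data which blow up in finite time when $d=3$. Neither observation is used in our proofs.

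We do not settle whether small solutions of (1.1) are global when $d=2$. We also do not know whether the conclusion of Theorem 3.1(ii) holds with an arbitrary loss of derivatives, in particular for $C^\infty$ data.
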